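# Bekenstein Resonances of Superposed Rotating Black Holes at Arbitrary Angular Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector outside a rotating Bañados-Teitelboim-Zanelli (BTZ) black hole in a superposition of masses has been found numerically to resonate at rational ratios of the outer horizon radii. The effect was seen only when both branches have the same ratio of inner to outer radius. Here we remove this restriction. We derive the interference term for any two nonextremal BTZ black holes, with an error bound uniform in the image cutoff and the interaction time. A slowly switched detector with a small gap resonates at every rational ratio, whatever the two angular momenta, and we obtain the heights and shapes of the peaks. At fixed interaction time, by contrast, we prove that the earlier restriction is necessary. We also find resonances in the detector gap, which form an equally spaced comb exactly when the outer radii are commensurate. Finally, we give a cutoff-free construction with the same peaks, and show that for a gapless detector they persist at all orders in the coupling.

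## I. Introduction

The idea that a black hole has quantum states of its own is as old as black hole thermodynamics. Bekenstein assigned an entropy to the horizon [1], and Hawking supplied the corresponding temperature [2]. Bekenstein went on to argue that the horizon area should take evenly spaced values [3]. For the BTZ black hole [4], whose horizon is a circle of length $2\pi r_+$, such a spectrum reads

$$r_+=n\,r_0,\qquad n=1,2,\dots \tag{1}$$

(see [5] for the rotating case). Any two levels then have a rational ratio of outer radii, regardless of their angular momenta.

An operational way to probe superpositions of spacetimes is to couple a two-level detector to a field on each branch and then recombine the branches [6]. Foo *et al.* applied this method to a static BTZ black hole in a superposition of masses and found peaks at rational ratios of the horizon radii [7]. Related effects occur in periodically identified flat space [8, 10, 11]. Walleghem and Cepollaro recently traced the static peaks to terms of the image sum that add coherently [12]. Arias *et al.* evaluated the analogous finite image sums for cosmic strings exactly [13].

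Rotation was introduced by Suryaatmadja *et al.* [9]. Their numerical results show peaks at rational values of $\mathcal R=r_{+B}/r_{+A}$, provided that $r_-/r_+$ is the same in the two branches $A$ and $B$. Without this condition the peaks split and fade, as happens for equal nonzero angular momenta. The condition has no counterpart in Eq. (1), and a generic pair of rotating black holes violates it. To our knowledge it has not been relaxed since.

In this paper we solve the model of Ref. [9] asymptotically for an arbitrary pair of nonextremal black holes. Our main result is that the condition on $r_-/r_+$ is a consequence of the short interaction time. For a long interaction and a small gap, there is a strictly positive peak at every rational $\mathcal R$, for all angular momenta and all three boundary conditions. Its height relative to the background of the interference term is independent of how the image sum is cut off. At finite gap, the mismatch in rotation that suppressed the peaks in Ref. [9] produces a new signal: a comb in the gap whose regularity tests whether $\mathcal R$ is rational. All results are analytic.

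Sec. II sets up the model and states our general formula for the interference term. Sec. III treats a fixed interaction time and shows where the restriction of Ref. [9] comes from. Sec. IV establishes the resonances for arbitrary angular momenta, and Sec. V concludes. Longer derivations are in the Appendices. We set $\hbar=k_B=c=8G=1$.

## II. Rotating BTZ Black Hole

### A. Geometry

Let $l$ be the AdS length. A nonextremal BTZ black hole has $M=(r_+^2+r_-^2)/l^2$ and $J=2r_+r_-/l$, with $|r_-|<r_+$. We let $r_-$ carry the sign of $J$. From the usual coordinates $(t,r,\phi)$ define

$$T=\frac{r_+t-lr_-\phi}{l^2},\qquad X=\frac{lr_+\phi-r_-t}{l^2},\qquad \cos^2\theta=\frac{r_+^2-r_-^2}{r^2-r_-^2}. \tag{2}$$

The exterior metric becomes

$$ds^2=\frac{l^2}{\cos^2\theta}\left(-\sin^2\theta\,dT^2+d\theta^2+dX^2\right), \tag{3}$$

with the horizon at $\theta=0$ and infinity at $\theta=\pi/2$. The parameters of the black hole $D=A,B$ enter only through the identification $\phi\sim\phi+2\pi$, which reads

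$$\Gamma_D:(T,X)\mapsto(T-v_Da_D,\;X+a_D),\qquad a_D=\frac{2\pi r_{+D}}{l},\qquad v_D=\frac{r_{-D}}{r_{+D}}. \tag{4}$$

The angular velocity of the horizon is $v_D/l$. We write $\delta=v_A-v_B$, so that the condition of Ref. [9] is $\delta=0$.

### B. Scalar Field Quantization

Let $\hat\psi$ be the conformally coupled massless field in the AdS$_3$ vacuum. Between points at $\theta_A$ and $\theta_B$ with separation $(T,X)$, its Wightman function is [14]

$$W(T,X)=\frac{\sqrt{\cos\theta_A\cos\theta_B}}{4\sqrt2\,\pi l}\left[\frac1{\sqrt{\Delta_-}}-\frac{\zeta}{\sqrt{\Delta_+}}\right], \tag{5}$$

$$\Delta_\pm=\cosh X\pm\cos\theta_A\cos\theta_B-\sin\theta_A\sin\theta_B\cosh(T-i0).$$

The values $\zeta=-1,0,1$ give Neumann, transparent and Dirichlet boundary conditions.

Following Refs. [7, 9], both branch fields are image sums of the same $\hat\psi$. The normalization of these sums diverges, so we keep the cutoff explicit:

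$$\hat\phi_D(x)=\frac1{\sqrt{\mathcal N}}\sum_{n\in\mathbb Z}c(n/N)\,\hat\psi(\Gamma_D^nx),\qquad \mathcal N=\sum_nc(n/N)^2. \tag{6}$$

The profile $c$ is any even, compactly supported function that is nonincreasing on $[0,\infty)$ and continuous at $0$, with $c(0)=1$. Then $\mathcal N=N\int c^2+O(1)$. The sharp truncation $|n|\le N$ of Ref. [9] corresponds to the indicator function of $[-1,1]$.

### C. Quantum-Controlled Unruh-deWitt Model

A detector with gap $\Omega$ starts in its ground state $|g\rangle$, and the black hole starts in $|+\rangle=(|A\rangle+|B\rangle)/\sqrt2$. They interact through

$$\hat H_{\rm int}(\tau)=\lambda\chi(\tau)\left(e^{i\Omega\tau}|e\rangle\langle g|+{\rm h.c.}\right)\sum_{D}\hat\phi_D(x_D(\tau))\otimes|D\rangle\langle D|, \tag{7}$$

where $\chi(\tau)=e^{-\tau^2/2\sigma^2}$. As in Ref. [9], the free phases of the branches are absorbed into the final measurement basis. The joint probability of finding the detector excited and the black hole in $|+\rangle$ is

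$$P_T=\tfrac14\left(P_A+P_B+2L_{AB}\right)+O(\lambda^4). \tag{8}$$

Here $P_D=L_{DD}$ and

$$L_{AB}=\lambda^2\int d\tau\,d\tau'\,\chi(\tau)\chi(\tau')e^{-i\Omega(\tau-\tau')}\langle\hat\phi_A(x_A(\tau))\,\hat\phi_B(x_B(\tau'))\rangle, \tag{9}$$

which is real (Appendix B). Except in Sec. IV D, we work at this order in $\lambda$.

### D. Trajectory of the Detector

In each branch the detector co-rotates with the horizon [9, 15] at a radius $R_D>r_{+D}$:

$$X=0,\qquad\theta=\theta_D,\qquad T=Y_D\tau,\qquad Y_D=\frac{\cot\theta_D}{l}. \tag{10}$$

Ref. [9] takes $R_A=R_B$. We allow any two radii.

### E. Transition Probability of the Detector

The correlator in Eq. (9) depends on the proper times only through $z=Y_A\tau-Y_B\tau'$, and the remaining integral is Gaussian. With $\Upsilon=Y_A^2+Y_B^2$, define

$$S=\sigma\sqrt\Upsilon,\qquad \nu=\frac{\Omega(Y_A+Y_B)}{\Upsilon},\qquad Q=\sigma\sqrt{\frac{2\pi}{\Upsilon}}\;e^{-\sigma^2\Omega^2(Y_A-Y_B)^2/2\Upsilon}. \tag{11}$$

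Thus $S$ and $\nu$ are the duration and the gap measured with the time $T$. We find $L_{AB}=\lambda^2Q\,I_{AB}$, where

$$I_{AB}=\frac1{\mathcal N}\sum_{n,m}c\!\left(\frac nN\right)c\!\left(\frac mN\right)\int dz\,K(z)\,W(z-T_{nm},X_{nm}), \tag{12}$$

$$K(z)=e^{-z^2/2S^2-i\nu z},\qquad X_{nm}=na_A-ma_B,\qquad T_{nm}=nv_Aa_A-mv_Ba_B.$$

Three ingredients enter the evaluation of this sum. The first is the spectral function

$$G(\nu,k)=\int dT\,dX\,e^{-i\nu T-ikX}\,W(T,X), \tag{13}$$

which is computed in Appendix A. The second is the set of wavenumbers for which $e^{i\nu T+ikX}$ is invariant under $\Gamma_D$,

$$\mathcal K_D(\nu)=\nu v_D+\frac{2\pi}{a_D}\mathbb Z. \tag{14}$$

The third is a window built from the cutoff and the switching,

$$f(y)=c\!\left(\frac y{Na_A}\right)c\!\left(\frac y{Na_B}\right)e^{-\delta^2y^2/2S^2},\qquad \Phi(\mu)=\int dy\,f(y)e^{i\mu y}. \tag{15}$$

The window determines an envelope $V=\Phi(0)/(\mathcal Na_Aa_B)$ and a line shape $\Lambda(\mu)=\Phi(\mu)/\Phi(0)$. In Appendix B we prove the following.

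**Theorem 1.** *For any two nonextremal BTZ black holes and all $N,S\ge1$,*

$$I_{AB}=V\left[\sum_{k\in\mathcal K_B(\nu)}G(\nu,k)\,\Lambda\big({\rm dist}(k,\mathcal K_A(\nu))\big)+O\!\left(\frac1N+\frac1S\right)\right]. \tag{16}$$

*With $N_*=\min(N,S/|\delta|)$, and $N_*=N$ if $\delta=0$, there is a constant $C$ such that*

$$\frac{N_*}{CN}\le V\le\frac{CN_*}{N},\qquad|\Lambda(\mu)|\le\min\left(1,\frac{C}{N_*|\mu|}\right). \tag{17}$$

*The constants are independent of $N$, $S$, $v_A$ and $v_B$. They are uniform for $\nu$, $a_D$ and $\theta_D$ in compact subsets of $\mathbb R$, $(0,\infty)$ and $(0,\pi/2)$.*

The branches therefore interfere through the modes they share, to a resolution $1/N_*$. Setting $A=B$ gives

$$P_D=\frac{\lambda^2\sigma\sqrt\pi}{Y_Da_D}\left[\sum_{k\in\mathcal K_D(\Omega/Y_D)}G_D(\Omega/Y_D,k)+O\!\left(\frac1N+\frac1{\sigma Y_D}\right)\right], \tag{18}$$

where $G_D$ has both points at $\theta_D$. This sum is continuous in all parameters, so any resonance comes from $L_{AB}$.

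The wavenumbers shared at zero frequency will appear repeatedly:

$$\mathcal K=\mathcal K_A(0)\cap\mathcal K_B(0)=\begin{cases}k_*\mathbb Z,&\mathcal R=p/q\text{ in lowest terms},\\ \{0\},&\mathcal R\text{ irrational},\end{cases} \tag{19}$$

with $k_*=ql/r_{+A}=pl/r_{+B}$. This set does not depend on the inner horizons.

## III. Superposed Black Holes at Fixed Interaction Time

The parameters used in Ref. [9] ($l=5\sigma$, $R=3l$, $M_A=1$) give $S\approx0.1$ near $\mathcal R=1$ for slow rotation. We therefore first hold $\sigma$ fixed and remove the cutoff. Let $\langle\,\cdot\,\rangle_{\nu'}$ denote the Gaussian average over $\nu'$ with mean $\nu$ and variance $1/S^2$. In Appendix C we prove the following.

**Theorem 2.** *Fix $\sigma$ and $\Omega$, and let $N\to\infty$.*

*(i) If $\delta\ne0$, then $\mathcal NI_{AB}$ has a finite limit that is continuous in the parameters. In particular, $L_{AB}=O(1/N)$.*

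*(ii) If $v_A=v_B=v$, then*

$$I_{AB}\to V_\infty\sum_{\kappa\in\mathcal K}\big\langle G(\nu',\kappa+\nu'v)\big\rangle_{\nu'},\qquad V_\infty=\frac{\int c(y/a_A)\,c(y/a_B)\,dy}{a_Aa_B\int c^2}. \tag{20}$$

*For rational $\mathcal R$ and a given value of $\sigma\Omega$, the contribution of $\kappa\neq0$ is positive for all large $\sigma$. It vanishes at most at isolated values of $\sigma$.*

The $\kappa=0$ term is a continuous background, and the other terms exist only for rational $\mathcal R$. At fixed $\sigma$, a resonance thus requires both $\delta=0$ and rational $\mathcal R$. These two conditions are also sufficient, apart from countably many $\sigma$. This proves the criterion observed in Ref. [9]. It also explains the loss of the peaks at equal nonzero $J$, where $v_D=Jl/2r_{+D}^2$ gives $\delta\ne0$ unless $\mathcal R=1$.

The obstruction has a simple form. For $\mathcal R=p/q$, the image pairs $(n,m)=j(p,q)$ coincide in $X$ but are displaced in time by

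$$T_{nm}=\frac{2\pi j}{l}\,(p\,r_{-A}-q\,r_{-B}).$$

This is the shift $\beta_{nm}$ to which Ref. [9] attributed the suppression. A short interaction misses these delayed pairs. A long interaction includes them, and at low frequency they add in phase.

## IV. Resonances of Superposed Black Holes

### A. Arbitrary Angular Momenta

We now let the interaction time grow with $\sigma\Omega$ held fixed. The value $\sigma\Omega=0.02$ of Ref. [9] and the gapless detector are both included.

**Theorem 3.** *Fix any two nonextremal BTZ black holes, any detector radii, any $\zeta\in\{-1,0,1\}$, and $0\le\sigma\Omega<1$. Let $N,\sigma\to\infty$ at any relative rate. Then*

$$L_{AB}=\lambda^2\,Q\,V\,\Lambda(\nu\delta)\,\big[\Theta+o(1)\big],\qquad\Lambda(\nu\delta)\ge1-\sigma^2\Omega^2, \tag{21}$$

*where*

$$\Theta=\begin{cases}G(0,0)+2\sum_{j\ge1}G(0,jk_*),&\mathcal R=p/q,\\ G(0,0),&\mathcal R\text{ irrational}.\end{cases} \tag{22}$$

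*Every term is strictly positive. Explicitly,*

$$G(0,k)=\frac{\pi\sqrt{\cos\theta_A\cos\theta_B}}{8l\cosh^2\pi k}\Big[(1-\zeta)E_+(\theta_A)E_+(\theta_B)+(1+\zeta)E_-(\theta_A)E_-(\theta_B)\Big], \tag{23}$$

*with $E_\pm(\theta)=\mathsf P_{-\frac12+ik}(-\cos\theta)\pm\mathsf P_{-\frac12+ik}(\cos\theta)$, where $\mathsf P$ is the Legendre function.*

*Proof.* Eq. (23) and the inequalities $E_+>E_->0$ are derived in Appendix A.

By Eq. (11), $\nu^2S^2\le2\sigma^2\Omega^2$, so $\nu\to0$. For $\delta\neq0$, the window $f$ is a Gaussian of variance $S^2/\delta^2$ times a nonincreasing function of $|y|$. Its normalized second moment is therefore at most $S^2/\delta^2$. Using $\cos x\ge1-x^2/2$ gives

$$\Lambda(\nu\delta)\ge1-\tfrac12\nu^2S^2\ge1-\sigma^2\Omega^2.$$

For $\delta=0$ we simply have $\Lambda(0)=1$.

In Eq. (16), write $k=\kappa+\nu v_B$ with $\kappa\in\mathcal K_B(0)$. If $\kappa\in\mathcal K$, the distance from $k$ to $\mathcal K_A(\nu)$ is $|\nu\delta|$ once $\nu$ is small. All such terms carry the same factor $\Lambda(\nu\delta)$. If $\kappa\notin\mathcal K$, the distance tends to a positive number, and $\Lambda\to0$ by Eq. (17) because $N_*\to\infty$. Finally, $G$ is continuous, and Eq. (A3) bounds each term by $C/(1+\kappa^2)$. Dominated convergence gives Eq. (21). ∎

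The prefactor in Eq. (21) makes no distinction between rational and irrational $\mathcal R$. The peak at $p/q$ therefore exceeds the background of $L_{AB}$ by the fraction

$$\frac{2}{G(0,0)}\sum_{j\ge1}G(0,jk_*)>0 .$$

This fraction is independent of the cutoff profile and of $N/\sigma$. The angular momenta enter it only through the detector positions $\theta_D$.

The absolute size of the signal does depend on $N/\sigma$. By Eq. (17), $L_{AB}$ is comparable to $P_A$ and $P_B$ when $S\gtrsim N|\delta|$, and is otherwise reduced by a factor of order $S/(N|\delta|)$. For $\delta\ne0$, the limits $N\to\infty$ and $\sigma\to\infty$ of $L_{AB}/\sigma$ thus do not commute.

Consider the sharp cutoff with $S/N\to\infty$, which includes taking the long-time rate first. Then $V\to1/\max(a_A,a_B)$ and $\Lambda(\nu\delta)\to1$, so

$$\frac{P_T}{\lambda^2\sigma}\to\sum_{D}\frac{\sqrt\pi}{4Y_Da_D}\sum_{k\in\mathcal K_D(0)}G_D(0,k)+\sqrt{\frac{\pi}{2\Upsilon}}\;\frac{e^{-\sigma^2\Omega^2(Y_A-Y_B)^2/2\Upsilon}}{\max(a_A,a_B)}\;\Theta. \tag{24}$$

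Fix $A$ and vary $B$ along any continuous family parametrized by $\mathcal R$. The excess in Eq. (22) is locally $O(q^{-2})$ by Eq. (A3). Hence Eq. (24) is continuous at every irrational $\mathcal R$ and has a strict local maximum at every rational one. This applies in particular to the family $J_A=J_B$, $R_A=R_B$, for which the peaks disappeared in Ref. [9].

The formulas also describe the individual peaks.

*Heights.* Since $E_+>E_->0$, Eq. (23) decreases strictly with $\zeta$. This is the ordering of boundary conditions seen in Ref. [9]. The standard asymptotic form $\mathsf P_{-1/2+ik}(\cos\theta)\sim e^{k\theta}/\sqrt{2\pi k\sin\theta}$ [21] gives

$$G(0,k)\sim\frac{\sqrt{\cot\theta_A\cot\theta_B}}{2lk}\,e^{-k(\theta_A+\theta_B)},\qquad k\to\infty. \tag{25}$$

Peaks of large denominator are exponentially small. They become more visible for large black holes or for a detector near the horizon.

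*Shapes.* Take $\Omega=0$ and $\mathcal R=(p/q)(1+\epsilon)$. By Eq. (16), the $j$th term of the peak has the profile $\Lambda\big(jk_*\epsilon/(1+\epsilon)\big)$ for small $\epsilon$. Its width is of order $1/(jk_*N_*)$. The profile is a sinc function for a sharp cutoff with $S\gg N$, and a Gaussian for $S\ll N|\delta|$.

The nonzero spectral weight at $\nu=0$ is the same low-frequency noise by which Killing horizons decohere spatial superpositions [16, 17]. Here it carries the interference between the two geometries.

### B. Dependence on the Energy Gap

A scan over $\mathcal R$ requires many different superpositions, whereas the gap can be scanned for a single one. At fixed $\Omega\neq0$, the factor $Q$ is exponentially small at large $\sigma$ unless $Y_A=Y_B$. We therefore hold the detector at the same proper distance from the horizon in both branches. Then $\theta_A=\theta_B=\theta$, $Y_A=Y_B=Y$ and $\nu=\Omega/Y$.

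**Theorem 4.** *Let $\delta\ne0$ and $\theta_A=\theta_B$. Fix $\Omega$, and let $N,\sigma\to\infty$ at any relative rate. Then*

$$\frac{L_{AB}}{\lambda^2QV}\to\sum_{k\in\mathcal K_A(\nu)\cap\mathcal K_B(\nu)}G(\nu,k). \tag{26}$$

*If $\mathcal R=p/q$ in lowest terms, this limit is strictly positive at the gaps*

$$\Omega_j=\frac{j\,lY}{|p\,r_{-A}-q\,r_{-B}|},\qquad j\in\mathbb Z, \tag{27}$$

*and zero at all others. If $\mathcal R$ is irrational, the gaps at which it is positive form a countable dense set.*

*Proof.* Eq. (26) follows from Eqs. (16), (17) and (A3) by dominated convergence. The intersection is nonempty exactly when

$$\nu\delta\in\frac{2\pi}{a_A}\mathbb Z+\frac{2\pi}{a_B}\mathbb Z .$$

Appendix A shows that for $\theta_A=\theta_B$ we have $G\ge0$ everywhere, and $G>0$ for $|k|\ge|\nu|/\sin\theta$.

For $\mathcal R=p/q$, the group on the right is $(2\pi/pa_A)\mathbb Z$. Since $p\,r_{+A}\delta=p\,r_{-A}-q\,r_{-B}$, this gives Eq. (27). At each such gap the intersection is a coset of $k_*\mathbb Z$. It contains arbitrarily large $k$, so the sum is positive.

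For irrational $\mathcal R$ the group is countable and dense, so every interval of $\nu$ contains infinitely many resonant values. Because $\delta\neq0$, the shared pairs $(\nu,k)$ form a discrete lattice in the plane. In a bounded interval of $\nu$, only finitely many of them can have $|k|<|\nu|/\sin\theta$. All the others contribute positively. ∎

The resonant gaps are thus equally spaced if and only if the outer horizons are commensurate. The spacing is $2\pi/\tau_*$, where $\tau_*$ is the proper-time delay produced by the pure time translation $\Gamma_A^p\Gamma_B^{-q}$. It measures the combination $|p\,r_{-A}-q\,r_{-B}|$ of the inner radii. The comb has no analogue at $\delta=0$.

### C. Fields Without an Image Cutoff

So far we have kept the cross-correlator of Refs. [7, 9]. Any such correlator is an assumption about how the two branches are compared [13]. We now give an alternative that needs no cutoff and has the same peaks.

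Appendix A provides a factorization with real mode functions,

$$G(\nu,k)=\sum_{s=\pm}g_s(\nu,k;\theta_A)\,g_s(\nu,k;\theta_B).$$

Introduce a single Fock space with

$$[\hat b_s(\nu,\kappa),\hat b^\dagger_{s'}(\nu',\kappa')]=2\pi\,\delta(\nu-\nu')\,\delta_{ss'}\,\delta_{\kappa\kappa'},$$

where $\nu$ takes both signs and the last two factors are Kronecker deltas. Define

$$\tilde\phi_D=\frac1{\sqrt{a_D}}\sum_{s}\sum_{\kappa\in\mathcal K_D(0)}\int\frac{d\nu}{2\pi}\,g_s(\nu,\kappa+\nu v_D;\theta)\,e^{i\nu T+i(\kappa+\nu v_D)X}\,\hat b_s(\nu,\kappa)+{\rm h.c.} \tag{28}$$

This is a thermal representation of Araki-Woods type [18]. The field is exactly invariant under $\Gamma_D$. By Poisson summation, its vacuum two-point function is $\sum_nW(T-nv_Da_D,X+na_D)$. Each $\tilde\phi_D$ is therefore the usual BTZ field in its usual state [14, 15].

Two modes on different branches are identified when they have the same wavenumber $\kappa$ along the horizon and the same co-rotating frequency in units of the surface gravity. Inserting Eq. (28) into Eq. (9) and completing the square gives

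$$\tilde L_{AB}=\frac{\lambda^2Q}{\sqrt{a_Aa_B}}\sum_{\kappa\in\mathcal K}\big\langle H(\nu',\kappa)\big\rangle_{\nu'}, \tag{29}$$

$$H(\nu,\kappa)=\sum_sg_s(\nu,\kappa+\nu v_A;\theta_A)\,g_s(\nu,\kappa+\nu v_B;\theta_B). \tag{30}$$

For $\delta=0$, this reproduces Eq. (20) with $V_\infty$ replaced by $(a_Aa_B)^{-1/2}$. For $\delta\ne0$ it is a different model, and the obstruction of Theorem 2(i) is absent.

Appendix C shows that the sum converges absolutely and tends to $\Theta$ as $\sigma\to\infty$ at fixed $\sigma\Omega$. It also shows that, for rational $\mathcal R$, the $\kappa\neq0$ part vanishes at most at isolated $\sigma$. With these fields, resonances occur for arbitrary angular momenta even at finite interaction time.

### D. Arbitrary Coupling

Since $P_D$ grows like $\lambda^2\sigma$, one may ask whether the long-time peaks survive beyond perturbation theory. For $\Omega=0$ the Magnus expansion terminates [19, 20]. The evolution in branch $D$ is $\exp(-i\hat\sigma_x\hat F_D)$, with $\hat F_D=\lambda\int d\tau\,\chi\,\hat\phi_D$, times a c-number phase. This phase requires a short-distance regulator for a pointlike detector. We absorb it into the measurement basis together with the free phase. Then

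$$P_T=\tfrac14\big\|(\sin\hat F_A+\sin\hat F_B)|0\rangle\big\|^2 .$$

The state is Gaussian, so $\langle e^{i\hat F_A}e^{\pm i\hat F_B}\rangle=e^{-(P_A+P_B)/2\mp L_{AB}}$, where $P_D$ and $L_{AB}$ are still given by Eq. (9). Hence, exactly,

$$P_T=\frac{2-e^{-2P_A}-e^{-2P_B}}8+\frac12\,e^{-(P_A+P_B)/2}\sinh L_{AB}. \tag{31}$$

This increases strictly with $L_{AB}$. Every peak of Eq. (24) therefore persists at any fixed value of $\lambda^2\sigma$. The same formula holds for the fields of Eq. (28).

## V. Conclusion

We have shown that the resonances of a superposed rotating BTZ black hole do not require equal ratios of inner to outer horizon radii. In the image-sum model, that condition is necessary at fixed interaction time. A slowly switched detector with a small gap instead resonates at every rational ratio of the outer radii, for all nonextremal angular momenta. Any two levels of a spectrum of the form (1) are then resonant. For a single pair of black holes with different horizon angular velocities, commensurability appears as an equally spaced comb in the detector gap.

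Three limitations should be kept in mind. First, for $\delta\ne0$ the image-sum signal is of full strength only when $S\gtrsim N|\delta|$, although its contrast is independent of this ratio. Eq. (28) avoids the issue, but it does so by choosing a different cross-correlator, and only a theory of quantum gravity can decide between such choices. Second, extremal black holes are excluded, since the coordinates (2) degenerate there. Third, the resonances arise from modes shared by two commensurate horizons. They would accompany a Bekenstein spectrum, but they do not imply that the horizon is quantized.

## Appendix A: Calculating $G(\nu,k)$

Throughout, $C$ denotes a constant that may change from line to line.

For $-\pi\le{\rm Im}\,T<0$, the quantities $\Delta_\pm$ are real only when ${\rm Re}\,T=0$ or ${\rm Im}\,T=-\pi$. In both cases they are positive. Hence $W$ is analytic in this strip, and it decays as $e^{-|{\rm Re}\,T|/2}$. We may therefore move time integrals to ${\rm Im}\,T=-\pi$, as is usual for thermal response functions [15]. On that line,

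$$w(T,X):=W(T-i\pi,X)=\frac{\sqrt{\cos\theta_A\cos\theta_B}}{4\sqrt2\,\pi l}\big[\Psi(\theta_A,\theta_B)-\zeta\,\Psi(\theta_A,\pi-\theta_B)\big], \tag{A1}$$

where, for $\theta,\theta'\in(0,\pi)$,

$$\Psi(\theta,\theta')=(\cosh X-Z)^{-1/2},\qquad Z=\cos\theta\cos\theta'-\sin\theta\sin\theta'\cosh T .$$

Since $1-|\cos\theta\cos\theta'|\ge\sin\theta\sin\theta'$, we have

$$\cosh X-Z\ge\sin\theta\sin\theta'\,(\cosh X+\cosh T).$$

Each derivative of $\cosh X-Z$ is bounded by $C(\cosh X+\cosh T)$. Consequently $\Psi$, $w$ and each of their derivatives obey

$$|\partial^\alpha\Psi|,\ |\partial^\alpha w|\le C\,e^{-(|T|+|X|)/4}. \tag{A2}$$

Write $\hat w$ for the Fourier transform in $(T,X)$. Then $G=e^{-\pi\nu}\hat w$ is continuous. Two integrations by parts give, for all real $\nu$ and $k$,

$$|G(\nu,k)|\le\frac{Ce^{-\pi\nu}}{1+k^2}. \tag{A3}$$

To evaluate $\hat\Psi$, let $\Box$ be the wave operator of the metric $-\sin^2\theta\,dT^2+d\theta^2$. Direct differentiation gives $\Box Z=-2Z$ and $(\nabla Z)^2=1-Z^2$. It follows that $(\Box+\partial_X^2-\tfrac14)\Psi=0$. In each of $\theta$ and $\theta'$, the transform $\hat\Psi$ therefore solves

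$$(\sin\theta\,u')'=\sin\theta\left(k^2+\frac14-\frac{\nu^2}{\sin^2\theta}\right)u. \tag{A4}$$

Let $u_+$ and $u_-$ be the solutions with $(u,u')=(1,0)$ and $(0,-1)$ at $\theta=\pi/2$. They are respectively even and odd about $\pi/2$. Since $\Psi$ is invariant under $(\theta,\theta')\to(\pi-\theta,\pi-\theta')$, there are no mixed terms:

$$\hat\Psi=C_+u_+(\theta)u_+(\theta')+C_-u_-(\theta)u_-(\theta').$$

The coefficients are the values of $\hat\Psi$ and $\partial_\theta\partial_{\theta'}\hat\Psi$ at $\theta=\theta'=\pi/2$. These are the transforms of $(\cosh X+\cosh T)^{-1/2}$ and $\frac12(\cosh X+\cosh T)^{-3/2}$.

Now use $\cosh X+\cosh T=2\cosh\frac{X+T}2\cosh\frac{X-T}2$ and the beta integral

$$\int dy\,\frac{e^{-i\mu y}}{\cosh^dy}=\frac{2^{d-1}}{\Gamma(d)}\left|\Gamma\!\left(\frac{d+i\mu}2\right)\right|^2 .$$

The transform of $(\cosh X+\cosh T)^{-d}$ is then $2^{d-1}\gamma_d/\Gamma(d)^2$, where

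$$\gamma_d=\left|\Gamma\!\left(\frac{d+i(k+\nu)}2\right)\Gamma\!\left(\frac{d+i(k-\nu)}2\right)\right|^2 .$$

Thus $C_+=\gamma_{1/2}/(\sqrt2\,\pi)$ and $C_-=2\sqrt2\,\gamma_{3/2}/\pi$. Substituting into Eq. (A1) gives $G=\sum_sg_s(\theta_A)g_s(\theta_B)$, with

$$g_+=\sqrt{\frac{(1-\zeta)\,\gamma_{1/2}\cos\theta}{8\pi^2l\,e^{\pi\nu}}}\;u_+(\theta),\qquad g_-=\sqrt{\frac{(1+\zeta)\,\gamma_{3/2}\cos\theta}{2\pi^2l\,e^{\pi\nu}}}\;u_-(\theta). \tag{A5}$$

For $\theta_A=\theta_B=\theta$ this is a sum of squares, so $G\ge0$. If $|k|\ge|\nu|/\sin\theta$, the bracket in Eq. (A4) is positive on $[\theta,\pi/2]$. Both $u_\pm$ then increase as the angle decreases from $\pi/2$ to $\theta$, so $u_\pm(\theta)>0$ and $G>0$.

At $\nu=0$, Eq. (A4) is Legendre's equation of degree $-\frac12+ik$. Abbreviating $\mathsf P=\mathsf P_{-1/2+ik}$, we have

$$u_+=\frac{E_+}{2\mathsf P(0)},\qquad u_-=\frac{E_-}{2|\mathsf P'(0)|},$$

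where [21]

$$\mathsf P(0)=\frac{\sqrt\pi}{|\Gamma(\frac34+\frac{ik}2)|^2},\qquad\mathsf P'(0)=-\frac{2\sqrt\pi}{|\Gamma(\frac14+\frac{ik}2)|^2}.$$

The duplication formula gives $|\Gamma(\frac14+\frac{ik}2)\Gamma(\frac34+\frac{ik}2)|^2=2\pi^2/\cosh\pi k$. Eq. (A5) then reduces to Eq. (23).

Finally,

$$\mathsf P(\cos\theta)={}_2F_1\!\left(\tfrac12+ik,\tfrac12-ik;1;\sin^2\tfrac\theta2\right)$$

is a power series with positive coefficients. It is positive and increasing on $0<\theta<\pi$. Hence $E_+>E_->0$ for $0<\theta<\pi/2$.

## Appendix B: Calculating $L_{AB}$

Here we prove Theorem 1. Since $K$ is entire, shifting the contour in Eq. (12) gives

$$\mathcal NI_{AB}=\sum_{n,m}c\!\left(\frac nN\right)c\!\left(\frac mN\right)F(T_{nm},X_{nm}),\qquad F(u,X)=\int dT\,K(T+u-i\pi)\,w(T,X). \tag{B1}$$

The function $w$ is real and even in each argument, so $\overline{F(u,X)}=F(-u,-X)$. Hence $I_{AB}$ is real.

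Put $y_n=na_A$. The key identity is

$$T_{nm}=\delta\,y_n+v_BX_{nm}.$$

With $h(x)=e^{-x^2/2}$ and $z=T+v_BX_{nm}-i\pi$, the kernel becomes

$$K(T+T_{nm}-i\pi)=e^{-\pi\nu}\,e^{-i\nu(T+v_BX_{nm}+\delta y_n)}\;h\!\left(\frac{\delta y_n+z}S\right). \tag{B2}$$

*Step 1: the switching function.* For $|{\rm Im}\,x|\le\pi$ we have $|h'(x)|\le C/(1+({\rm Re}\,x)^2)$. We also use the elementary inequality

$$1+\alpha^2\le2(1+\beta^2)\big(1+(\alpha+\beta)^2\big). \tag{B3}$$

For $S\ge1$ these give

$$\left|h\!\left(\frac{\delta y_n+z}S\right)-h\!\left(\frac{\delta y_n}S\right)\right|\le\frac CS\,\frac{(1+|z|)^3}{1+\delta^2y_n^2/S^2}.$$

By Eq. (A2), $\sum_m\int dT\,(1+|z|)^3|w(T,X_{nm})|\le C$ uniformly in $n$. Moreover,

$$\sum_n\frac{c(n/N)}{1+\delta^2y_n^2/S^2}\le CN_*,$$

where we used $N_*\ge\frac12$. Dropping $z$ from the argument of $h$ therefore changes $\mathcal NI_{AB}$ by $O(N_*/S)$.

*Step 2: the cutoff on $m$.* We next replace $c(m/N)$ by $c(y_n/Na_B)$. Write

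$$c(y/Na_B)=\int_0^1d\eta\;\mathbf 1_\eta(y),$$

where $\mathbf 1_\eta$ is the indicator function of the interval on which $c(y/Na_B)>\eta$. Call its endpoints $\pm b_\eta$. The values $\mathbf 1_\eta(ma_B)$ and $\mathbf 1_\eta(y_n)$ can differ only if $|X_{nm}|\ge\big||y_n|-b_\eta\big|$. By Eq. (A2), such pairs contribute at most

$$C\sum_ne^{-||y_n|-b_\eta|/4}\le C,$$

uniformly in $\eta$. The replacement thus costs $O(1)$, and the weight of each $n$ is now $f(y_n)$.

*Step 3: the sum over $m$.* This sum is now unrestricted. By Eq. (A2), Poisson summation applies:

$$e^{-\pi\nu}\sum_m\int dT\,e^{-i\nu(T+v_BX_{nm})}w(T,X_{nm})=\frac1{a_B}\sum_{k\in\mathcal K_B(\nu)}G(\nu,k)\,e^{i(k-\nu v_B)y_n}.$$

Including the factor $e^{-i\nu\delta y_n}$ from Eq. (B2), the total phase is $e^{i(k-\nu v_A)y_n}$. Let $k'$ be a point of $\mathcal K_A(\nu)$ nearest to $k$, and set $\mu_k=k-k'$. Then $e^{i(k'-\nu v_A)y_n}=1$ and $|\mu_k|\le\pi/a_A$. We obtain

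$$\mathcal NI_{AB}=\frac1{a_B}\sum_{k\in\mathcal K_B(\nu)}G(\nu,k)\sum_nf(y_n)e^{i\mu_ky_n}+O\!\left(1+\frac{N_*}S\right). \tag{B4}$$

*Step 4: the sum over $n$.* This is a standard comparison of an exponential sum with an integral. The function $f$ is even and nonincreasing in $|y|$, with $f(0)=1$, so its total variation is $2$. Let

$$\Sigma=\sum_nf(y_n)e^{i\mu y_n},\qquad x=\frac{\mu a_A}2,\qquad|x|\le\frac\pi2 .$$

Replacing $f(y)$ by $f(y_n)$ on each cell $|y-y_n|\le a_A/2$ gives

$$\left|\frac{\Phi(\mu)}{a_A}-\frac{\sin x}x\,\Sigma\right|\le2 .$$

Summation by parts gives $|\Sigma|\le1/|\sin x|$. On this range of $x$ we also have $1-(\sin x)/x\le|\sin x|$. Hence $|\Sigma-\Phi(\mu)/a_A|\le3$.

By Eq. (A3), $\sum_k|G(\nu,k)|\le C$. Eq. (B4) therefore becomes

$$\mathcal NI_{AB}=\frac1{a_Aa_B}\sum_{k\in\mathcal K_B(\nu)}G(\nu,k)\,\Phi(\mu_k)+O\!\left(1+\frac{N_*}S\right). \tag{B5}$$

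The window $f$ is supported in $|y|\le CN$ and is bounded by its Gaussian factor. It also exceeds a positive constant on $|y|\le N_*/C$. Thus

$$N_*/C\le\Phi(0)\le CN_* .$$

Integration by parts gives $|\Phi(\mu)|\le2/|\mu|$. Together these prove Eq. (17).

Finally, factor $\Phi(0)/(a_Aa_B)$ out of Eq. (B5). The error becomes $O(1/N_*+1/S)$, which is $O(1/N+1/S)$ because $|\delta|<2$. Since $\Phi$ is even, this is Eq. (16). ∎

## Appendix C: Convergence of Image Sums at Fixed Interaction Time

Here we prove Theorem 2 and the statements following Eq. (30). Constants may now depend on $S$.

*Unequal angular velocities.* Eqs. (A2) and (B1) give

$$|F(u,X)|\le Ce^{-(|u|+|X|)/4}.$$

The linear map $(n,m)\mapsto(T_{nm},X_{nm})$ has determinant $-\delta a_Aa_B$. For $\delta\ne0$ it is invertible, so $|F(T_{nm},X_{nm})|$ decays exponentially in $|n|+|m|$, locally uniformly in the parameters. Since $c(n/N)\to1$ for each $n$, dominated convergence gives

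$$\mathcal NI_{AB}\to\sum_{n,m}F(T_{nm},X_{nm}).$$

The limit is continuous, which proves part (i).

*Equal angular velocities.* Now $T_{nm}=vX_{nm}$, so the summand is $F_v(X_{nm})$ with $F_v(X)=F(vX,X)$. This function and its derivatives are bounded by $Ce^{-|X|/4}$. Step 1 of Appendix B is not needed, and Steps 2–4 applied to $F_v$ give

$$I_{AB}=V\sum_{\kappa\in\mathcal K_B(0)}\hat F_v(\kappa)\,\Lambda\big({\rm dist}(\kappa,\mathcal K_A(0))\big)+O(1/N).$$

As $N\to\infty$, we have $V\to V_\infty$ and only $\kappa\in\mathcal K$ survives. The identity $K(z)=\langle e^{-i\nu'z}\rangle_{\nu'}$ holds for complex $z$. It gives $\hat F_v(\kappa)=\langle G(\nu',\kappa+\nu'v)\rangle_{\nu'}$, which proves Eq. (20).

*The resonant terms do not cancel.* For $\delta=0$, the function $H$ of Eq. (30) equals $G(\nu,\kappa+\nu v)$. We can therefore treat Eqs. (20) and (29) together.

The function $H$ is continuous, and $H(0,\kappa)=G(0,\kappa)$. The Cauchy-Schwarz inequality, with Eqs. (A3) and (B3), gives

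$$|H(\nu',\kappa)|\le C\,e^{-\pi\nu'}\,\frac{1+\nu'^2}{1+\kappa^2}, \tag{C1}$$

with $C$ independent of $S$. The sums therefore converge absolutely.

At fixed $\sigma\Omega$, the product $\xi=\nu S$ is constant. For rational $\mathcal R$, the resonant part of the sum is

$$\mathcal J(S)=\frac S{\sqrt{2\pi}}\sum_{j\ne0}\int d\nu'\,e^{-(S\nu'-\xi)^2/2}\,H(\nu',jk_*).$$

By Eq. (C1), this converges locally uniformly in the sector $|\arg S|<\pi/4$. It is therefore holomorphic there.

For real $S\to\infty$, substitute $\nu'=(\xi+\eta)/S$. Dominated convergence gives

$$\mathcal J(S)\to2\sum_{j\ge1}G(0,jk_*)>0 .$$

In the same way, the $\kappa=0$ term tends to $G(0,0)$, so the full sum tends to $\Theta$. Thus $\mathcal J$ is positive for large $S$. Being holomorphic and not identically zero, it has only isolated zeros. ∎
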